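# A short proof of endpoint maximal regularity for superquadratic parabolic Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Zeng proved maximal $L^q$-regularity for $u_t-\Delta u+|Du|^\gamma=f$ on the torus, for $\gamma>2$, at the critical exponent $q=(d+2)(\gamma-1)/\gamma$, with $f$ in an equi-integrable family. We give a short, direct proof by comparing the solution with a moving translate of itself. It uses no blow-up, compactness, Liouville theorem, adjoint equation or earlier Hölder estimate for the equation. In a separate last section we show that the equi-integrability hypothesis can be dropped.

## 1. Introduction

Throughout, $d\ge2$, $\gamma>2$, and
$$
\gamma'=\frac{\gamma}{\gamma-1},\qquad q=\frac{d+2}{\gamma'}>2,\qquad \alpha=2-\frac{d+2}{q}=\frac{\gamma-2}{\gamma-1}\in(0,1).
$$
Functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are viewed as periodic functions on $\mathbb R^d$, and $Q_T=\mathbb T^d\times(0,T)$. A *solution in $Q_T$* is a function $u\in W^{2,1}_q(Q_T)$, that is, with $u,u_t,Du,D^2u\in L^q(Q_T)$, such that
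$$
u_t-\Delta u+|Du|^\gamma=f\quad\text{a.e.}\tag{HJ}
$$
For a time interval $I$, put
$$
\mathcal N(u;I)=\|u_t\|_{L^q(\mathbb T^d\times I)}+\|D^2u\|_{L^q(\mathbb T^d\times I)}+\big\||Du|^\gamma\big\|_{L^q(\mathbb T^d\times I)}.
$$
Our main purpose is to give a simple proof of the following result.

**Theorem 1** (Kong–Zeng [KZ, Theorem 1.1]). *Let $\mathcal F\subset L^q(Q_T)$ be bounded, and suppose that*
$$
\omega_{\mathcal F}(s):=\sup_{f\in\mathcal F}\ \sup_{E\subset Q_T,\ |E|\le s}\int_E|f|^q\longrightarrow0\qquad\text{as }s\downarrow0 .
$$
*Let $u$ be a solution in $Q_T$ with $f\in\mathcal F$ and $|u|\le K$. Then, for $0<\tau<T/2$,*
$$
\mathcal N\big(u;(\tau,T-\tau)\big)\le C\Big(d,\gamma,T,\tau,K,\sup_{f\in\mathcal F}\|f\|_{L^q},\omega_{\mathcal F}\Big).
$$

### Previous results

For $\gamma>2$, Cirant and Goffi [CG] proved maximal $L^p$-regularity for $p>(d+2)(\gamma-1)/2$. They also treated the critical exponent in a subquadratic range. Cirant [C] reached all $p>q$. At $p=q$ he proved a $C^{\alpha,\alpha/2}$ bound for equi-integrable sources, using the adjoint method and a blow-up argument. He also proved a Liouville theorem. His estimates, unlike ours, are local in space and allow a variable coefficient in the Hamiltonian.

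The only earlier proof of Theorem 1 that I know is the one in [KZ], which adapts Kong's elliptic argument [K]. It takes Cirant's Hölder estimate and Liouville theorem as inputs. It then uses two blow-ups and a regularity theory for small critical drifts to show that the Hölder seminorm is small at small scales. As remarked in [KZ], the second blow-up can be avoided for this purpose. That shorter route still needs the first blow-up and both of Cirant's theorems.

### What is new

We replace all of these ingredients by one comparison argument (Lemmas 1 and 2) and an induction over scales (Lemma 3). The only results we quote are the $L^q$ theory of the heat equation, Sobolev inequalities and the Hardy–Littlewood maximal theorem. The proof gives the following quantitative estimate, from which Theorem 1 follows at once.

**Theorem 2.** *There are $\delta,C,N>0$, depending only on $d$ and $\gamma$, with the following property. If $0<\ell\le1$ and $u$ is a solution in $Q_\ell$ with $|u|\le K$ and $\|f\|_{L^q(Q_\ell)}\le\delta$, then*
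$$
\mathcal N\big(u;(\ell/2,\ell)\big)\le C\Big(\frac{1+K}{\ell}\Big)^N .
$$

Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Section 4, which is not needed for them, uses the same lemmas to remove the equi-integrability hypothesis.

**Theorem 3.** *If $u$ is a solution in $Q_T$ with $|u|\le K$ and $\|f\|_{L^q(Q_T)}\le\Lambda$, then for $0<\tau<T$,*
$$
\mathcal N\big(u;(\tau,T)\big)\le C(d,\gamma,T,\tau,K,\Lambda).
$$

To my knowledge Theorem 3 is new. Its stationary analogue is false [K, Proposition 2.1].

### The idea and its sources

When $f=0$ and $e$ is a fixed vector, the linearized operator sends $t\,e\cdot Du-u$ to $e\cdot Du-(\gamma-1)|Du|^\gamma$, which is bounded above. This gives a Lipschitz estimate. To avoid differentiating $f$, we replace $t\,e\cdot Du$ by a difference quotient with a fixed step $\theta$. The source is then multiplied by about $1/\theta$, which is harmless when $f$ is small. We obtain Lipschitz decay of the oscillation from scale $r$ to scale $\theta r$, and this suffices because $\alpha<1$.

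Several ingredients come from earlier work.

- A translation growing linearly in time, and a time scale adapted to the first-order part of the equation, appear in [C]. There the translation acts on the solution of the adjoint equation.
- Multiplying a solution by $1-\theta$ to exploit convexity is a standard device in comparison proofs; see for example [AT].
- Improvement of oscillation by barriers was used for superquadratic equations in [CS].
- The final absorption follows the scheme of [CG] and [KZ].
- Lemma 4 is a pointwise interpolation inequality of the type studied in [MS], proved by Hedberg's method [H].

## 2. Decay of the oscillation

### Notation and linear theory

A constant is *universal* if it depends only on $d$ and $\gamma$. The letters $C,C_1,C_2$ denote universal constants. We write $\mathcal H=\partial_t-\Delta$ and $u(t)=u(\cdot,t)$. The symbol $\|\cdot\|_p$ is the $L^p$ norm on the space-time slab under consideration. For a continuous periodic function $\varphi$, let
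$$
\operatorname{osc}_r\varphi=\sup_{|x-y|\le r}\big(\varphi(x)-\varphi(y)\big).
$$
Fix a standard mollifier $\eta$ supported in the unit ball, and let $\eta_r=r^{-d}\eta(\cdot/r)$. Since the derivatives of $\eta$ have integral zero,
$$
|\varphi*\eta_r-\varphi|\le\operatorname{osc}_r\varphi,\qquad r|D(\varphi*\eta_r)|+r^2|\Delta(\varphi*\eta_r)|\le C\operatorname{osc}_r\varphi. \tag{1}
$$

We use the following classical facts [LSU, Ch. II, Lemma 3.3, and Ch. IV, §9]. Every $w\in W^{2,1}_q(Q_\ell)$ lies in $C^{\alpha,\alpha/2}(\overline{Q_\ell})$ and has $Dw\in L^{\gamma q}(Q_\ell)$; note that $\frac1{\gamma q}=\frac1q-\frac1{d+2}$. For $0<\ell\le1$ and $g\in L^q(Q_\ell)$, there is a unique $Pg\in W^{2,1}_q(Q_\ell)$ with $\mathcal HPg=g$ and $Pg(0)=0$, and
$$
\|D^2Pg\|_q+\|DPg\|_{\gamma q}+\ell^{-\alpha/2}\|Pg\|_\infty\le C\|g\|_q. \tag{2}
$$
The constant is independent of $\ell$: extend $g$ by zero to $Q_1$, and use Hölder continuity in time for the last term.

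### A maximum principle

**Lemma 1.** *There is a universal $\delta_0\in(0,1]$ with the following property. Let $0<\ell\le1$, $r>0$ and $a,m\ge0$ be constants. Suppose that $z\in W^{2,1}_q(Q_\ell)$ satisfies*
$$
\mathcal Hz\le2^\gamma|Dz|^\gamma+g+a,\qquad\|g\|_q\le\delta_0,\qquad\operatorname{osc}_rz(0)\le m.
$$
*Then, everywhere on $\mathbb T^d$,*
$$
z(\ell)-z(0)\le C\Big(m+\frac{\ell m}{r^2}+\ell\Big(\frac mr\Big)^\gamma+\ell a+\ell^{\alpha/2}\|g\|_q\Big). \tag{3}
$$

*Proof.* We construct a supersolution and compare $z$ with it. Both steps use the inequality
$$
\big||\xi|^\gamma-|\zeta|^\gamma\big|\le\gamma(|\xi|+|\zeta|)^{\gamma-1}|\xi-\zeta|. \tag{4}
$$

By (2), (4) and Hölder's inequality, the map $G\mapsto g+4^\gamma|DPG|^\gamma$ has Lipschitz constant at most $C\delta_0^{\gamma-1}$ on the ball $\{\|G\|_q\le2\|g\|_q\}$ of $L^q(Q_\ell)$. Choose $\delta_0$ so that this constant is at most $1/2$. The map sends $0$ to $g$, so it preserves the ball and has a fixed point $G$. Then $w=PG$ satisfies
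$$
\mathcal Hw=4^\gamma|Dw|^\gamma+g,\qquad w(0)=0,\qquad\|w\|_\infty\le C\ell^{\alpha/2}\|g\|_q.
$$
Let $\phi=z(0)*\eta_r$ and
$$
W=\phi+m+w+t\big(a+\|\Delta\phi\|_\infty+4^\gamma\|D\phi\|_\infty^\gamma\big).
$$
Since $|DW|^\gamma\le2^\gamma(|D\phi|^\gamma+|Dw|^\gamma)$, we have $\mathcal HW\ge2^\gamma|DW|^\gamma+g+a$. By (1), $W(0)\ge z(0)$, and $W(\ell)-z(0)$ is bounded by the right side of (3). It remains to show that $y=(z-W)_+$ vanishes.

By (4), $\mathcal H(z-W)\le b\,|D(z-W)|$ with $b=\gamma2^\gamma(|Dz|+|DW|)^{\gamma-1}$. We have $b\in L^{d+2}(Q_\ell)$, because $(\gamma-1)(d+2)=\gamma q$. Multiply by $y$ and integrate over $\mathbb T^d$. With norms taken in space only, the Hölder, Gagliardo–Nirenberg–Sobolev and Young inequalities give
$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}\|y\|_{L^2}^2+\|Dy\|_{L^2}^2
&\le\|b\|_{L^{d+2}}\|y\|_{L^{2(d+2)/d}}\|Dy\|_{L^2}\\
&\le C\|b\|_{L^{d+2}}\|y\|_{L^2}^{\frac2{d+2}}\|y\|_{H^1}^{2-\frac2{d+2}}\\
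&\le\|y\|_{L^2}^2+\|Dy\|_{L^2}^2+C\|b\|_{L^{d+2}}^{d+2}\|y\|_{L^2}^2 .
\end{aligned}
$$
Since $y(0)=0$, Gronwall's lemma gives $y=0$. ∎

### The key step

**Lemma 2.** *Let $0<\theta\le1/2$, $0<r\le1$ and $m\ge r^\alpha$. Put $\ell=r^\gamma m^{1-\gamma}$, so that $\ell\le r^2$. If $u$ is a solution in $Q_\ell$ with $\|f\|_q\le\theta\delta_0/2$, then*
$$
\operatorname{osc}_ru(0)\le m\quad\Longrightarrow\quad\operatorname{osc}_{\theta r}u(\ell)\le C_1\theta m .
$$
*The constant $C_1$ is universal. In particular it does not depend on $\theta$ or $m$.*

*Proof.* Fix $e\in\mathbb R^d$ with $|e|\le r/\ell=(m/r)^{\gamma-1}$, and set
$$
v(x,t)=u(x+\theta te,t),\qquad\tilde f(x,t)=f(x+\theta te,t),\qquad z=\frac{v-u}{\theta}-v .
$$
Then $v,z\in W^{2,1}_q(Q_\ell)$, $v(0)=u(0)=-z(0)$, and $\|\tilde f\|_q=\|f\|_q$. We will apply Lemma 1 to both $v$ and $z$, with $a=2(m/r)^\gamma$.

For every $\xi\in\mathbb R^d$,
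$$
|e||\xi|-\tfrac12|\xi|^\gamma\le a, \tag{5}
$$
since the left side is negative when $|\xi|>2m/r$. Hence
$$
\mathcal Hv=\tilde f+\theta e\cdot Dv-|Dv|^\gamma\le\tilde f+a .
$$

Next, $u=(1-\theta)v-\theta z$. With $\mu=1-\theta/2$, this expresses $Du$ as a convex combination:
$$
Du=\mu\cdot\frac{1-\theta}{\mu}Dv+\frac\theta2\cdot(-2Dz).
$$
Since $\big(\frac{1-\theta}\mu\big)^{\gamma-1}\le\frac{1-\theta}\mu\le\mu$, convexity gives
$$
|Du|^\gamma\le(1-\theta)\Big(1-\frac\theta2\Big)|Dv|^\gamma+2^\gamma\theta|Dz|^\gamma .
$$
Put $g=\big((1-\theta)\tilde f-f\big)/\theta$, so that $\|g\|_q\le\delta_0$. Using the last inequality and then (5), we get
$$
\begin{aligned}
\mathcal Hz&=g+(1-\theta)\,e\cdot Dv+\frac{|Du|^\gamma-(1-\theta)|Dv|^\gamma}{\theta}\\
&\le g+(1-\theta)\Big(e\cdot Dv-\frac12|Dv|^\gamma\Big)+2^\gamma|Dz|^\gamma\\
&\le g+a+2^\gamma|Dz|^\gamma .
\end{aligned}
$$

So Lemma 1 applies to $v$ and to $z$. Every term on the right of (3) is at most $Cm$, because $\ell\le r^2$, $\ell(m/r)^\gamma=m$ and $\ell^{\alpha/2}\le r^\alpha\le m$. Adding the two estimates and using $v(0)+z(0)=0$ gives
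$$
\frac{u(x+\theta\ell e,\ell)-u(x,\ell)}{\theta}=v(x,\ell)+z(x,\ell)\le C_1m .
$$
Here $\theta\ell e$ is an arbitrary vector of length at most $\theta r$. ∎

### Iteration

Given $\sigma\in(0,1)$, fix $\theta=\theta(\sigma)\in(0,1/2]$ with $C_1\theta^{1-\alpha}\le\sigma$, and put $\delta(\sigma)=\theta\delta_0/2$.

**Lemma 3.** *Let $0<R\le1$, and let $u$ be a solution in $\mathbb T^d\times(t-2R^2,t)$ with $\|f\|_q\le\delta(\sigma)$. Suppose that, for some integer $k\ge0$,*
$$
\operatorname{osc}_Ru(t')\le\sigma^{1-k}(\theta R)^\alpha\qquad\text{for all }t'\in[t-2R^2,t].
$$
*Then $\operatorname{osc}_ru(t)\le\sigma r^\alpha$ for all $0<r\le\theta^kR$.*

*Proof.* For $0<r\le R$, let
$$
S(r)=r^{-\alpha}\sup_{t-2r^2\le t'\le t}\operatorname{osc}_ru(t').
$$
Take $m=r^\alpha\max\{1,S(r)\}$ and the corresponding $\ell\le r^2$ from Lemma 2. If $t-2(\theta r)^2\le t'\le t$, then $t'-\ell\ge t-2r^2$. So Lemma 2 applies on the time interval $(t'-\ell,t')$, and it yields
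$$
S(\theta r)\le\sigma\max\{1,S(r)\}.
$$
By hypothesis, $S\le\sigma^{1-k}$ on $[\theta R,R]$. By induction on $j\geq 0$, $S\le\max\{\sigma,\sigma^{1-k+j}\}$ on $[\theta^{j+1}R,\theta^jR]$. For $j\ge k$ this bound equals $\sigma$. ∎

## 3. Proofs of Theorems 1 and 2

Let $M$ be the Hardy–Littlewood maximal operator in $x$, over balls of radius at most $1$. It is bounded on $L^q(\mathbb T^d)$.

**Lemma 4.** *Let $\sigma,\rho\in(0,1]$, and let $\varphi\in W^{2,q}(\mathbb T^d)$ satisfy $\operatorname{osc}_r\varphi\le\sigma r^\alpha$ for $0<r\le\rho$. Then at almost every point,*
$$
|D\varphi|^{\gamma-1}\le C/\rho\qquad\text{or}\qquad|D\varphi|^\gamma\le C\sigma^{\gamma-1}M(D^2\varphi).
$$

*Proof.* For $0<s\le1$,
$$
\big|\partial_s(D\varphi*\eta_s)(x)\big|=\Big|\int D^2\varphi(x-sy)\,y\,\eta(y)\,dy\Big|\le CM(D^2\varphi)(x).
$$
Integrate over $s\in(0,r)$ and use (1), noting that $\alpha-1=-1/(\gamma-1)$. At each Lebesgue point of $D\varphi$ we obtain
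$$
|D\varphi|\le C\sigma r^{-1/(\gamma-1)}+Cr\,M(D^2\varphi)\qquad(0<r\le\rho).
$$
We may assume $D\varphi\neq0$ at this point. Put $r=(2C\sigma/|D\varphi|)^{\gamma-1}$. If $r>\rho$, the first alternative holds. If $r\le\rho$, the first term on the right equals $|D\varphi|/2$, and the second alternative follows. ∎

**Proof of Theorem 2.** Let $\sigma\in(0,1)$ be chosen below, and take $\delta=\delta(\sigma)\le1$. Put $R=\sqrt{\ell/8}$. Let $k\ge0$ be the least integer with $2K\le\sigma^{1-k}(\theta R)^\alpha$, and put $\rho=\theta^kR$. By Lemma 3,
$$
\operatorname{osc}_ru(t)\le\sigma r^\alpha\qquad\text{for }0<r\le\rho,\quad\ell/4\le t\le\ell .
$$
Let $\chi(t)$ equal $0$ on $[0,\ell/4]$, equal $1$ on $[\ell/2,\ell]$, and be affine in between. The quantity $X=\|\chi|Du|^\gamma\|_q$ is finite because $u\in W^{2,1}_q$. Since $\chi u=P(\chi f+\chi'u-\chi|Du|^\gamma)$, estimate (2) gives
$$
\|\chi D^2u\|_q\le C(1+K/\ell+X).
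$$
Lemma 4 and the maximal theorem, applied at almost every time $t\ge\ell/4$, give
$$
X\le C\rho^{-\gamma'}+C\sigma^{\gamma-1}\|\chi D^2u\|_q .
$$
The constants in these two inequalities do not depend on $\sigma$. We can therefore fix a universal $\sigma$ so small that they imply
$$
X+\|\chi D^2u\|_q\le C\big(1+K/\ell+\rho^{-\gamma'}\big).
$$
The equation gives the same bound for $\|\chi u_t\|_q$.

Finally, the minimality of $k$ gives $\sigma^{-k}\le C(1+K)R^{-\alpha}$. Hence $\rho^{-1}=R^{-1}(\sigma^{-k})^{\log\theta/\log\sigma}$ is at most a universal constant times a universal power of $(1+K)/\ell$. ∎

**Proof of Theorem 1.** Choose $0<\ell\le\min\{1,\tau\}$ with $\omega_{\mathcal F}(\ell)\le\delta^q$. Each slab $\mathbb T^d\times(t-\ell,t)$ with $\tau\le t\le T$ has measure $\ell$, so Theorem 2 applies on it. At most $2T/\ell$ of the intervals $(t-\ell/2,t]$ cover $(\tau,T)$. Therefore
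$$
\mathcal N\big(u;(\tau,T)\big)\le\frac{CT}{\ell}\Big(\frac{1+K}{\ell}\Big)^N .
$$
This proves Theorem 1, and the estimate holds up to the final time. ∎

## 4. Removing equi-integrability

For any $f\in L^q(Q_T)$, the time axis splits into intervals on which $f$ is small, and their number is controlled by $\|f\|_q$. These intervals may be very short, so we need an estimate that does not depend on their length.

We use two more classical facts, both about the trace space $B=W^{2-2/q,q}(\mathbb T^d)=B^{2-2/q}_{q,q}(\mathbb T^d)$. First, for $\varphi\in B$ and $0<\ell\le1$, the function $w=e^{t\Delta}\varphi+Pg$ belongs to $W^{2,1}_q(Q_\ell)$ and satisfies
$$
\|w(\ell)\|_B+\|D^2w\|_q+\|Dw\|_{\gamma q}\le C(\|\varphi\|_B+\|g\|_q); \tag{6}
$$
see [LSU, Ch. II, Lemma 3.4, and Ch. IV, §9]. Second, the Besov embedding $B\subset B^\alpha_{\infty,q}$ [T, §§2.5.12 and 2.7.1] gives
$$
\sum_{j\ge0}\big(2^{j\alpha}\operatorname{osc}_{2^{-j}}\varphi\big)^q\le C\|\varphi\|_B^q. \tag{7}
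$$
Below, $C_E$ and $c_E$ denote positive constants that depend only on $d$, $\gamma$ and $E$.

**Proposition 5.** *There is a universal $\varepsilon>0$ with the following property. If $0<\ell\le1$ and $u$ is a solution in $Q_\ell$ with $\|f\|_q\le\varepsilon$ and $\|u(0)\|_B\le E$, then*
$$
\mathcal N\big(u;(0,\ell)\big)+\|u(\ell)\|_B\le C_E.
$$

*Proof.* Let $\sigma\in(0,1)$ be a universal constant, to be fixed in Step 2, and let $\theta=\theta(\sigma)$. We take $\varepsilon\le\delta(\sigma)$.

*Step 1: oscillation near the initial time.* Put $s_j=2^{j\alpha}\operatorname{osc}_{2^{-j}}u(0)$. Apply Lemma 1 on $Q_t$ to $u$ and to $-u$, with $a=0$, $r=2^{-j}$ and $m=s_jr^\alpha$. This bounds $\|u(t)-u(0)\|_\infty$. Since $2+\gamma(\alpha-1)=\alpha$, we obtain
$$
\operatorname{osc}_{2^{-j}}u(t)\le C_2(s_j+s_j^\gamma+\varepsilon)\,2^{-j\alpha}\qquad\text{for }0\le t\le\min\{\ell,4^{-j}\}. \tag{8}
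$$
Decrease $\varepsilon$ so that $3C_2\varepsilon\le\sigma(\theta/4)^\alpha$. Call $j\ge0$ *bad* if $j=0$ or $s_j>\varepsilon$, and *good* otherwise. By (7), all $s_j$ are at most $CE$, and there are at most $C_E$ bad indices. Let $i(j)$ be the largest bad index not exceeding $j$.

We claim that, if $t\le\ell$ and $4^{-j-1}<t\le4^{-j}$, then
$$
\operatorname{osc}_ru(t)\le\sigma r^\alpha\qquad\text{for }0<r\le\rho(t):=c_E\,2^{-i(j)}. \tag{9}
$$
Take $R=2^{-j-2}$, so that $2R^2<t$. By (8), the hypothesis of Lemma 3 holds with some $k=k_E$ depending only on $d,\gamma,E$. Set $c_E=\theta^{k_E}/4$. This proves (9) when $j$ is bad.

When $j$ is good, the hypothesis of Lemma 3 holds with $k=0$, which covers $r\le R$. If $R<r\le2^{-i(j)-1}$, choose $n$ with $i(j)<n\le j$ and $2^{-n-2}\le r\le2^{-n}$. The index $n$ is good and $t\le4^{-n}$, so (8) gives
$$
\operatorname{osc}_ru(t)\le\sigma(2^{-n}/4)^\alpha\le\sigma r^\alpha.
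$$
This proves (9). We also note that, summing one geometric series for each bad index,
$$
\int_0^\ell t^{q/2-1}\rho(t)^{-q}\,dt\le C_E\sum_{j\ge0}2^{-q(j-i(j))}\le C_E. \tag{10}
$$

*Step 2: absorption.* Write $u=U+w$, where $U=e^{t\Delta}u(0)$ and $w=P(f-|Du|^\gamma)$. Put
$$
Y(t)=1+\int_{Q_t}|Du|^{\gamma q}<\infty .
$$
By (6), $\|DU\|_{\gamma q}\le CE$ and $\|D^2u\|_{L^q(Q_t)}^q\le C(E^q+Y(t))$. The operator $De^{t\Delta}$ has norm at most $Ct^{-1/2}$ on $L^q(\mathbb T^d)$. Since $q>2$, Duhamel's formula and Hölder's inequality in time give
$$
\|Dw(t)\|_{L^q(\mathbb T^d)}^q\le Ct^{q/2-1}Y(t).
$$
From (9), Lemma 4 and $|Du|\le2\max\{|DU|,|Dw|\}$, we get
$$
|Du|^\gamma\le C\sigma^{\gamma-1}M(D^2u)+2^\gamma|DU|^\gamma+C\rho(t)^{-1}|Dw|\qquad\text{a.e.}
$$
Raising to the power $q$ and integrating over $Q_t$ yields
$$
Y(t)\le C_E+C\sigma^{(\gamma-1)q}\,Y(t)+C\int_0^ts^{q/2-1}\rho(s)^{-q}\,Y(s)\,ds ,
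$$
with $C$ independent of $\sigma$. Fix $\sigma$ so that $C\sigma^{(\gamma-1)q}\le1/2$. Gronwall's lemma and (10) give $Y(\ell)\le C_E$. The conclusion follows from (6) and the equation. ∎

**Proof of Theorem 3.** Let $\delta$ be as in Theorem 2. Divide $(0,\tau)$ into $\lceil\tau+(\Lambda/\delta)^q\rceil$ equal intervals. They have length at most $1$, and on at least one of the corresponding slabs $\|f\|_q\le\delta$. By Theorem 2 and Fubini's theorem, there is a time $t_0\in(0,\tau)$ at which $\|u(t_0)\|_{W^{2,q}}$, and hence $\|u(t_0)\|_B$, is bounded in terms of $d,\gamma,\tau,K,\Lambda$.

Now divide $(t_0,T)$ into at most $T+2+(\Lambda/\varepsilon)^q$ consecutive intervals of length at most $1$, such that $\|f\|_q\le\varepsilon$ on each corresponding slab. Apply Proposition 5 to these intervals in order. Each application bounds $\mathcal N$ on one interval and the $B$-norm of $u$ at the start of the next. Summing these bounds proves the theorem. ∎
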